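\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\eps{\varepsilon}
\def\KK{\mathcal K}
\def\XX{\mathcal X}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Universality of limit-periodic Dirichlet series]
{Universality of Dirichlet series with limit-periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F(s)$ be a Dirichlet series whose coefficients are limit-periodic in
the sense of Besicovitch, with a power rate of approximation. Such
coefficients are the usual output of the circle method. The conjecture of
Linnik and Ibragimov predicts that $F(s)$ is universal. We prove that either
$F(s)$ is a single Dirichlet $L$-function up to absolutely convergent series,
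or it is strongly universal near every point of its mean-square strip. The
Epstein zeta-function of a sum of $k$ squares, with $k\ge3$ odd, is shown to
be strongly universal in the whole strip $(k-1)/2<\sigma<k/2$. We also prove
joint universality and self-approximation for all Dirichlet $L$-functions at
once. The proofs use the Riemann hypothesis for Dirichlet $L$-functions,
which has recently been established.
\end{abstract}

\maketitle

\section{Introduction}

We write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$. By $\KK$ we denote a compact
set with connected complement, by $A(\KK)$ the space of functions continuous
on $\KK$ and analytic in its interior, and we put $\|f\|=\max_\KK|f|$. Fix
nonzero real numbers $d_1,\dots,d_m$ with distinct absolute values. We call a
Dirichlet series
\[
F(s)=\sum_{n=1}^\infty\frac{a_n}{n^s}
\]
{\it strongly universal} on $\KK$ if its analytic continuation satisfies
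\begin{equation}\label{univ}
\liminf_{T\to\infty}\frac1T\meas\Big\{\tau\in[0,T]:
\max_{1\le j\le m}\|F(s+id_j\tau)-f_j(s)\|<\eps\Big\}>0
\end{equation}
for all $f_1,\dots,f_m\in A(\KK)$ and all $\eps>0$. The usual notion is the
case $m=1$.

By Voronin's theorem \cite{vor}, as extended by Gonek \cite{gon} and Bagchi
\cite{bagdis}, a Dirichlet $L$-function satisfies (\ref{univ}) for $m=1$
whenever $\KK$ lies in the strip $1/2<\sigma<1$ and $f_1$ has no zeros.
Bagchi \cite{bag} showed that $L(s,\chi)$ itself is always an admissible
target if and only if it satisfies the Riemann hypothesis. This led Nakamura
\cite{nak}, Garunk\v stis \cite{gar} and Pa\'nkowski \cite{pan09},
\cite{pan16} to the problem of self-approximation, in which $L(s+i\tau,\chi)$
is compared with $L(s+id\tau,\chi)$. For the Riemann zeta-function and
zero-free targets, Pa\'nkowski \cite{pan26} has now obtained (\ref{univ}) for
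every $m$. The case $d=0$ is settled by the theorem of Alp\"oge and Claude
\cite{alp} (see Banks \cite[Theorem 1.1]{banks}):
\begin{equation}\label{RH}
\textit{no Dirichlet $L$-function has a zero in the half-plane $\sigma>1/2$.}
\end{equation}
All our results depend on (\ref{RH}).

It remains to understand which other Dirichlet series behave in this way.
Linnik and Ibragimov conjectured that every Dirichlet series which continues
to the left of its half-plane of absolute convergence, subject to natural
growth conditions, is universal; see Steuding \cite{steu} and Matsumoto
\cite{mat}. The classical examples rest on an Euler product or on linearly
independent exponents (for the latter see Bayart and Kouroupis \cite{bk}), or
they are built from {\it finitely many} such series. Periodic coefficients
are of the last kind (Gonek \cite{gon}, Bagchi \cite{bagdis}, Kaczorowski
\cite{kac}), and so are Epstein zeta-functions of integral forms of even rank
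(Nakamura and Pa\'nkowski \cite{np}).

Counting functions are seldom periodic, but they are often close to a
singular series. For a function $c:\mathbb Q/\mathbb Z\to\mathbb C$ put
\[
S_Q(n)=\sum_{q\le Q}\ \sideset{}{^*}\sum_{r\bmod q}c(r/q)\,e(rn/q),
\]
where the star means $(r,q)=1$. We say that $(a_n)$ is {\it limit-periodic
with a power saving} if, for some $c$, some $0<\delta\le1$ and every $\nu>0$,
\begin{equation}\label{LP}
\sum_{n\le x}|a_n-S_Q(n)|^2\ll_\nu x^{1+\nu}Q^{-\delta}
\qquad(1\le Q\le x^\delta).
\end{equation}
A primitive character $\chi$ of conductor $q_\chi$ {\it occurs} in $(a_n)$ if
\[
\hat c_q(\chi):=\frac1{\varphi(q)}\sideset{}{^*}\sum_{r\bmod q}c(r/q)\chi(r)
\ne0
\]
for some multiple $q$ of $q_\chi$. The constant character is counted as
primitive. Typically infinitely many characters occur.

We work in a half-plane $\sigma>\sigma_0$, with $1/2\le\sigma_0<1$, in which
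$F(s)$ is analytic apart from a possible pole at $s=1$, has finite order, and
satisfies
\begin{equation}\label{M}
\int_{1\le|t|\le T}|F(\sigma+it)|^2dt\ll_{\sigma,\nu}T^{1+\nu}
\qquad(\sigma>\sigma_0,\ \nu>0).
\end{equation}
We then call $\sigma_0<\sigma<1$ a {\it mean-square strip} of $F$. Our main
result is the following form of the Linnik--Ibragimov conjecture.

\begin{Theorem}\label{th1}
Let $(a_n)$ be limit-periodic with a power saving. Then $F$ has a mean-square
strip. Let $\sigma_0<\sigma<1$ be any such strip.

If at least two characters occur, then every point of the strip is the centre
of a closed disc on which $F$ is strongly universal. Moreover, on all but
countably many vertical lines of the strip, every bounded segment lies in the
interior of a rectangle on which $F$ is strongly universal.

If at most one character occurs, then $F(s)=H(s)L(s,\chi)+B(s)$, where the
Dirichlet series $H$ and $B$ converge absolutely for some $\sigma<1$.
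\end{Theorem}

A restriction on $\KK$ is needed even for periodic coefficients (cf.\
\cite{kac}), because $F(s)$ may have a factor such as $1-2^{3/4-s}$.

If $c(0)\ne0$, then two characters occur as soon as $c(r/q)$ depends on $r$
for some $q$. One example is $a_n=\sum_{u\mid n+1}1/u$, for which
$c(r/q)=\zeta(2)q^{-2}e(r/q)$. Another is $n^{1-k/D}$ times the number of
representations of $n$ as a sum of $k$ positive $D$th powers, where $D\ge3$
and $k>2^D$. Here (\ref{LP}) follows from the asymptotic formula in Waring's
problem \cite[Chapters 2 and 4]{vau}. For a prime $p\equiv1\bmod 2D$ the sums
$\sum_{x\bmod p}e(-rx^D/p)$, $p\nmid r$, take $D$ distinct real values, so
their $k$th powers, and hence $c(r/p)$, depend on $r$.

When the singular series is known explicitly, the method gives global
results. For a positive definite quadratic form $P$ in $k$ variables let
\[
\zeta_P(s)=\sum_{x\in\mathbb Z^k\setminus\{0\}}P(x)^{-s}.
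\]
For odd $k$ infinitely many quadratic characters enter its coefficients.

\begin{Theorem}\label{th2}
Let $P$ be integral and positive definite, with $k\ge3$ odd. There are
finitely many vertical lines such that $\zeta_P$ is strongly universal on
every $\KK$ in the strip $(k-1)/2<\sigma<k/2$ which avoids these lines. Here,
if $k=3$ and the genus of $P$ has more than one class, we assume that $\KK$
lies in a vertical strip of width less than $1/4$.

For $P=x_1^2+\dots+x_k^2$ with $k\ge3$ odd, the function $\zeta_P$ is
strongly universal on every $\KK$ in the strip $(k-1)/2<\sigma<k/2$.
\end{Theorem}

In both theorems $F$ is essentially an infinite linear combination of
Dirichlet $L$-functions. One cannot just truncate it and use joint
universality: the shifts which suit the truncation have a very small density,
and the tail could be large for all of them. We show that finitely many
$L$-functions can be changed at will while all the others are left
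undisturbed. The same idea gives joint universality for the whole family.

\begin{Theorem}\label{th3}
Let $\KK$ lie in the strip $1/2<\sigma<1$ and let $\eta,\eps>0$. For every
primitive character $\chi$ and $1\le j\le m$, let $f_{\chi,j}\in A(\KK)$ have
no zeros, and suppose that $\|f_{\chi,j}\|=o(q_\chi^\eta)$ as
$q_\chi\to\infty$. Then the set of $\tau\ge0$ for which
\begin{equation}\label{all}
\|L(s+id_j\tau,\chi)-f_{\chi,j}(s)\|<\eps q_\chi^\eta
\quad\text{for all primitive $\chi$ and all $j$}
\end{equation}
has positive lower density.
\end{Theorem}

Some growth with $q_\chi$ must be allowed, since the values of
$L(s,\chi)$ at a fixed point of the strip are unbounded as $\chi$ varies.

We note two corollaries. The first extends the self-approximation theorems
mentioned above from one $L$-function to all of them simultaneously.

\begin{Corollary}\label{cor1}
Let $\beta_1,\dots,\beta_l$ be arbitrary real numbers, let $\KK$ lie in the
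strip $1/2<\sigma<1$, and let $\eps>0$. Then the set of $\tau\ge0$ for which
\[
\max_{1\le j,k\le l}\|L(s+i\beta_j\tau,\chi)-L(s+i\beta_k\tau,\chi)\|
<\eps q_\chi^\eps\quad\text{for all primitive $\chi$}
\]
has positive lower density.
\end{Corollary}

The second is a converse to (\ref{RH}). For periodic coefficients, results of
this type are due to Kaczorowski and Kulas \cite{kk} and to Saias and
Weingartner \cite{sw}.

\begin{Corollary}\label{cor2}
Let $F$ be as in Theorem \ref{th1}, with $c\not\equiv0$. Either
$F(s)=H(s)L(s,\chi)$, where $H$ converges absolutely for some $\sigma<1$, or
$F$ has $\gg T$ zeros up to height $T$, for large $T$, in every open substrip
of $\sigma_0<\sigma<1$.
\end{Corollary}

We do not know whether the power saving in (\ref{LP}), or the restriction on
the width for ternary forms, can be removed. The auxiliary results are
collected in Section \ref{seclem}, the main one being Lemma \ref{key}. The
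theorems and corollaries are deduced in Section \ref{secproof}.

\section{Lemmas}\label{seclem}

In what follows $\nu$ is an arbitrarily small positive number, not
necessarily the same at each occurrence, and $*$ is Dirichlet convolution.
Let $U\supset\KK$ be a bounded open rectangle whose vertical sides lie on
$\sigma=\sigma_1$ and $\sigma=\sigma_2$, where $1/2<\sigma_1<\sigma_2<1$. By
subharmonicity, for $f$ analytic in $U$ and $\lambda>0$,
\begin{equation}\label{sub}
\|f\|^\lambda\ll\iint_U|f(s)|^\lambda d\sigma dt.
\end{equation}
We fix a smooth function $0\le V\le1$ which equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$.

We use the probabilistic model of Bagchi \cite{bagdis}. Let $\Omega$ be the
compact group of completely multiplicative functions of modulus one. Let
$\PP$ be the Haar probability measure on the closure of the subgroup
$\{(n^{-id_1\tau},\dots,n^{-id_m\tau}):\tau\in\mathbb R\}$ of $\Omega^m$. Its
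points are written $(\omega_1,\dots,\omega_m)$. Each $\omega_j$ is Haar
distributed on $\Omega$. All coefficient sequences below satisfy
\begin{equation}\label{L2}
\sum_{n\le x}|a_n|^2\ll x^{1+\nu},
\end{equation}
and for them we put
\[
F(s,\omega)=\sum_n\frac{a_n\omega(n)}{n^s},\qquad
F_X(s,\omega)=\sum_n\frac{a_n\omega(n)}{n^s}V\Big(\frac nX\Big).
\]
By the Rademacher--Menshov theorem the first series converges almost surely
in $\sigma>1/2$. Identities between Dirichlet series persist there by
analytic continuation. In the same way the products
\[
L^X(s,\chi\omega)=\prod_{p\le X}\big(1-\chi(p)\omega(p)p^{-s}\big)^{-1}
\]
converge almost surely to $L(s,\chi\omega)$, which has no zeros in
$\sigma>1/2$. Convergence in law always refers to the norm $\|\cdot\|$.

\begin{Lemma}\label{indep}
There is $p_0$ such that the vectors $(\omega_1(p),\dots,\omega_m(p))$ with
$p>p_0$ are mutually independent under $\PP$, and are independent of the
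family of those with $p\le p_0$.
\end{Lemma}
\proof The mean of a finite product $\prod_{j,p}\omega_j(p)^{k_{j,p}}$ is $1$
if
\[
\sum_p\Big(\sum_jk_{j,p}d_j\Big)\log p=0,
\]
and is $0$ otherwise. Pa\'nkowski \cite[Theorem 2.2]{pan26}, using Emsalem's
extension of the six exponentials theorem, proved that such a relation forces
$\sum_jk_{j,p}d_j=0$ for all $p$ outside a finite set depending only on
$d_1,\dots,d_m$. Hence the means factor as required. (For $m=1$ this is
unique factorization.)
\endproof

\begin{Lemma}\label{limit}
Consider finitely many series $F$ which satisfy (\ref{L2}) and have the
mean-square strip $\sigma_0<\sigma<1$, where $\sigma_0<\sigma_1$. Let $\tau$
be uniformly distributed on $[0,T]$. As $T\to\infty$, the functions
$F(s+id_j\tau)$ converge jointly in law to the functions $F(s,\omega_j)$.
\end{Lemma}
\proof This is Bagchi's argument. Write $F_X(s)=F_X(s,1)$ and fix
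$\sigma_0<\sigma'<\sigma_1$. Mellin inversion and a shift of the contour
give, for $s\in U$, $\sqrt T\le\tau\le T$ and any large $N$,
\[
(F-F_T)(s+id_j\tau)\ll T^{\sigma'-\sigma_1}
\int_{\mathbb R}\frac{|F(\sigma'+id_j\tau+iv)|}{(1+|v|)^N}\,dv+\frac1T,
\]
where the last term accounts for the pole. By (\ref{M}) the mean of the
right-hand side tends to $0$. By the mean value theorem for Dirichlet
polynomials, the mean square of $(F_T-F_X)(s+id_j\tau)$ is
$\ll\sum_{n>X}|a_n|^2n^{-2\sigma_1}$ for $T\ge X$. The same bound holds for
$\EE|(F-F_X)(s,\omega_j)|^2$. For $F_X$ the assertion is the Kronecker--Weyl
theorem. The lemma follows from (\ref{sub}) and \cite[Theorem 3.2]{bil}.
\endproof

Fix $\alpha$ with $0<\alpha<1-\sigma_2$; thus $\alpha<1/2$. For $y\ge100$ let
$\mathcal A_y$ be the set of complex functions $\phi\in C^2(\mathbb R)$ with
compact support in $(\log y,\infty)$ such that
\[
|\phi(x)|,\ |\phi'(x)|,\ |\phi''(x)|\le e^{-\alpha x}.
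\]

\begin{Lemma}\label{primes}
Let $\phi\in\mathcal A_y$, let $\xi$ be a character modulo $q$, let
$1/2\le\re w\le1$, and put $\ell=\log(q(|\im w|+3))$. Then
\begin{equation}\label{ps}
\sum_p\frac{\xi(p)\phi(\log p)}{p^w}
=\mathbf 1_\xi\int\phi(x)e^{(1-w)x}\frac{dx}x+O(y^{-\alpha}\ell),
\end{equation}
where $\mathbf 1_\xi$ is $1$ for principal $\xi$ and $0$ otherwise. For
nonprincipal $\xi$ the sum is also $O(\ell^{1-2\alpha})$. The implied
constants depend only on $\alpha$.
\end{Lemma}
\proof Let $t=\im w$. Let $\Phi$ be supported in $[v-1,v+1]$, where $v\ge2$,
and have $C^2$ norm at most $1$. Put $\hat\Phi(z)=\int\Phi(x)e^{zx}dx$. For
primitive $\xi$ the explicit formula reads
\[
\sum_n\Lambda(n)\xi(n)n^{-it}\Phi(\log n)
=\mathbf 1_\xi\hat\Phi(1-it)-\sum_\rho\hat\Phi(\rho-it).
\]
The trivial zeros contribute $O(1)$. By (\ref{RH}) a nontrivial zero
contributes $O(e^{v/2}(1+|\im\rho-t|)^{-2})$, so the sum over all zeros is
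$O(e^{v/2}\ell)$. Within this error we may omit higher prime powers and allow
$\xi$ to be imprimitive.

Now split $\phi(x)e^{-x\re w}/x$ by a smooth partition of unity into pieces
supported in $[v-1,v+1]$, with integers $v\ge\log y-1$. Each piece has $C^2$
norm $O(e^{-(1/2+\alpha)v})$ and gives the error $O(e^{-\alpha v}\ell)$. This
proves (\ref{ps}). By Chebyshev's bound each piece also contributes
$O(e^{(1/2-\alpha)v})$ to the sum. Using this for $e^v\le\ell^2$, we get the
second assertion.
\endproof

\begin{Lemma}\label{dense}
For every $y\ge100$, every polynomial is a uniform limit on $\overline U$ of
functions $I\phi(s)=\int\phi(x)e^{(1-s)x}\,dx/x$ with $\phi\in\mathcal A_y$.
\end{Lemma}
\proof We adapt the duality argument of \cite{bagdis}. The set
$I(\mathcal A_y)$ is convex and balanced. If a polynomial $g$ is not in its
closure, then there is a complex measure $\mu$ on $\overline U$ such that
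\[
\Big|\int I\phi\,d\mu\Big|\le1<\Big|\int g\,d\mu\Big|
\qquad(\phi\in\mathcal A_y).
\]
Choose $\sigma_2<\beta<1-\alpha$, and a narrow smooth bump function $\Phi$
for which $\Psi(s)=\int\Phi(x)e^{-sx}dx$ has no zeros on $\overline U$. For
large $v$ the function $\phi(x)=e^{\beta v}xe^{-x}\Phi(x-v)$ lies in
$\mathcal A_y$, and $I\phi(s)=e^{(\beta-s)v}\Psi(s)$. Hence
\[
\rho(v):=\int e^{-sv}\Psi(s)\,d\mu(s)\ll e^{-\beta v}\qquad(v\ge0).
\]
So $\int_0^\infty\rho(v)e^{zv}dv$ is analytic in the half-plane
$\re z<\beta$, which contains $\overline U$. For $\re z<\sigma_1$ it equals
$\int\Psi(s)(s-z)^{-1}d\mu(s)$. The latter function is analytic outside
$\overline U$ and tends to $0$ at infinity, so it vanishes by Liouville's
theorem. Thus $\Psi\,d\mu$ annihilates all polynomials. By Runge's theorem it
annihilates $g/\Psi$, a contradiction.
\endproof

Let $\XX$ be a finite set of primitive characters. We call a sequence $(b_n)$
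satisfying (\ref{L2}) {\it $(\theta,\kappa)$-negligible} (with respect to
$\XX$) if there is $A>0$ with the following property. For every $x\ge1$ we
can write
\begin{equation}\label{neg}
b_n=\sum_{\psi\notin\XX,\ q_\psi\le x^A}(\tilde h_\psi*\psi)(n)+b'_n
\qquad(n\le x),
\end{equation}
where $\psi$ runs over primitive characters, the sequences $\tilde h_\psi$
and $b'$ may depend on $x$, and
\[
\sum_\psi\sum_{u\le x}\frac{|\tilde h_\psi(u)|}{u^{1/2}}\ll x^{\theta+\nu},
\qquad\sum_{n\le x}|b'_n|^2\ll x^{1-2\kappa+\nu}.
\]

\begin{Lemma}\label{key}
Let $g_{\chi,j}$ be polynomials, with $g_{\chi,j}=0$ for primitive
$\chi\notin\XX$. For all large $y$ there are probability measures $\PP_y$,
absolutely continuous with respect to $\PP$, with the following properties.

{\rm(a)} For $\lambda>0$ and primitive $\psi\notin\XX$ we have
$\EE_y\|L(s,\psi\omega_j)\|^\lambda\ll q_\psi^\nu$, uniformly in $y$ and
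$\psi$. The same bound holds under $\PP$.

{\rm(b)} Suppose that $\sigma_1>\max(1/2+\theta,\,1-\alpha-\kappa)$. Take
finitely many primitive characters $\chi$ and finitely many series $B$ with
$(\theta,\kappa)$-negligible coefficients. As $y\to\infty$, the joint law
under $\PP_y$ of the functions
\[
L(s,\chi\omega_j),\quad B(s,\omega_j)
\]
converges to the joint law under $\PP$ of the functions
\[
L(s,\chi\omega_j)e^{g_{\chi,j}(s)},\quad B(s,\omega_j).
\]
\end{Lemma}
\proof For $\chi\in\XX$ choose $\phi_{\chi,j}\in\mathcal A_y$ by Lemma
\ref{dense} so that $|I\phi_{\chi,j}-g_{\chi,j}|<1/y$ on $\overline U$. Put
\[
z_j(p)=\sum_{\chi\in\XX}\overline\chi(p)\phi_{\chi,j}(\log p),\qquad
d\PP_y=\prod_{p>y}\Big(1+2\re\sum_{j=1}^mz_j(p)\overline{\omega_j(p)}\Big)
d\PP.
\]
This is a finite Riesz product. With $J=|\XX|$ we have
$|z_j(p)|\le Jp^{-\alpha}$, so the factors are positive for large $y$. Let
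also $y>p_0$. By Lemma \ref{indep}, $\PP_y$ is a probability measure, the
variables $\omega_j(p)$ with $p\le y$ keep their joint law, and for each
fixed $j$ all the $\omega_j(p)$ remain independent. Since the $|d_j|$ are
distinct and nonzero,
\begin{equation}\label{mom}
\EE_y\,\omega_j(p)=z_j(p),\qquad|\EE_y\,\omega_j(p)^k|\le Jp^{-\alpha}
\quad(k\in\mathbb Z,\ k\ne0).
\end{equation}
All the estimates below are uniform in $y$. They also hold for $\PP$, with
$0$ in place of $\phi_{\chi,j}$ and $g_{\chi,j}$.

We begin with moments. Let $\psi\notin\XX$ and $1/2+\nu\le\re w\le1$, and let
$Y$ exceed all primes with $z_j(p)\ne0$. We have
\[
\EE_y|1-\psi(p)\omega_j(p)p^{-w}|^{-\lambda}
=1+\lambda\re\big(\psi(p)z_j(p)p^{-w}\big)+O(p^{-1-2\nu}).
\]
The characters $\psi\overline\chi$, $\chi\in\XX$, are nonprincipal. Hence
independence and Lemma \ref{primes} give, with
$\ell=\log(q_\psi(|\im w|+3))$,
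\begin{equation}\label{lind}
\EE_y|L^Y(w,\psi\omega_j)|^\lambda\le\exp\big(O(\ell^{1-2\alpha})\big)
\ll\big(q_\psi(|\im w|+3)\big)^\nu.
\end{equation}
Fatou's lemma and (\ref{sub}) now prove (a).

Next, for a fixed primitive $\chi$ and $s\in U$,
\[
\log\frac{L}{L^X}(s,\chi\omega_j)
=\sum_{p>X}\frac{\chi(p)\omega_j(p)}{p^s}+O(X^{1-2\sigma_1}).
\]
Under $\PP_y$ the sum has variance $O(X^{1-2\sigma_1})$. For $y>X$ its mean
is $\sum_p\chi(p)z_j(p)p^{-s}$, which equals $g_{\chi,j}(s)+O(y^{-\alpha})$
by (\ref{ps}). Therefore
\begin{equation}\label{tailL}
\EE_y\Big\|\log\frac L{L^X}(s,\chi\omega_j)-g_{\chi,j}(s)\Big\|
\ll X^{1/2-\sigma_1}+y^{-\alpha}\qquad(y>X).
\end{equation}

We turn to a negligible sequence $(b_n)$. The function $W(v)=V(v)-V(2v)$ is
supported in $[1/2,2]$, and $(B-B_X)(s,\omega_j)$ is the sum over
$x=2X,4X,\dots$ of the blocks
\[
\Sigma_x(s)=\sum_nb_n\omega_j(n)n^{-s}W(n/x).
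\]
Let $s\in U$ and insert (\ref{neg}), with $2x$ in place of $x$. The Mellin
transform $\widetilde W$ is entire and decays rapidly in vertical strips. For
$N\ge1/2$ and large $Y$,
\[
\sum_n\frac{\psi(n)\omega_j(n)}{n^s}W\Big(\frac nN\Big)
=\frac1{2\pi i}\int_{(1/2+\nu)}L^Y(w,\psi\omega_j)
\widetilde W(w-s)N^{w-s}dw.
\]
By (\ref{lind}) the mean modulus of this sum is
$\ll N^{1/2-\sigma+\nu}q_\psi^\nu$. We take $N=x/u$. Then the first term of
(\ref{neg}) contributes to $\EE_y|\Sigma_x(s)|$ an amount
\[
\ll x^\nu\sum_\psi\sum_{u\le2x}\frac{|\tilde h_\psi(u)|}{u^\sigma}
\Big(\frac xu\Big)^{1/2-\sigma}\ll x^{1/2+\theta-\sigma_1+\nu}.
\]

For the second term put $\varrho(u)=\prod_{p\mid u}Jp^{-\alpha}$. By
(\ref{mom}), for coprime $u$ and $v$ we have
$|\EE_y\,\omega_j(u)\overline{\omega_j(v)}|\le\varrho(u)\varrho(v)$. The
Euler product of $\sum_u\varrho(u)^2u^{-w}$ converges for $w>1-2\alpha$, so
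$\sum_{u\le2x}\varrho(u)^2\ll x^{1-2\alpha+\nu}$. Let $(\beta_n)$ be any
sequence supported on $n\le2x$. Sorting pairs of integers by their greatest
common divisor $l$, and using Cauchy's inequality and the divisor bound, we
find
\[
\EE_y\Big|\sum_n\beta_n\omega_j(n)\Big|^2
\le\sum_l\Big(\sum_u\varrho(u)|\beta_{lu}|\Big)^2
\ll x^{1-2\alpha+\nu}\sum_n|\beta_n|^2.
\]
With $\beta_n=b'_nn^{-s}W(n/x)$ this shows that the second term of
(\ref{neg}) contributes $\ll x^{1-\alpha-\kappa-\sigma_1+\nu}$. Both
exponents of $x$ are negative for small $\nu$. Summing over the blocks and
using (\ref{sub}), we obtain, for some $\eta_0>0$,
\begin{equation}\label{tailB}
\EE_y\|(B-B_X)(s,\omega_j)\|\ll X^{-\eta_0}.
\end{equation}

For $y>2X$ the functions $\log L^X(s,\chi\omega_j)$ and $B_X(s,\omega_j)$
have the same joint law under $\PP_y$ as under $\PP$. So (b) follows from
(\ref{tailL}), (\ref{tailB}), their analogues for $\PP$, and
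\cite[Theorem 3.2]{bil}.
\endproof

\begin{Lemma}\label{crit}
Let $\XX=\{\chi_1,\chi_2\}$ with $\chi_1\ne\chi_2$, and let
\[
F(s)=H_1(s)L(s,\chi_1)+H_2(s)L(s,\chi_2)+B(s),
\]
where $H_1,H_2,B$ have $(\theta,\kappa)$-negligible coefficients. Suppose
that $F$ has the mean-square strip $\sigma_0<\sigma<1$ and that
\begin{equation}\label{range}
\max(\sigma_0,1/2+\theta)<\sigma_1<\sigma_2<\min(1,\sigma_1+\kappa).
\end{equation}

{\rm(a)} If the probability that $H_1(s,\omega)H_2(s,\omega)$ has a zero on
$\KK$ is less than $1/m$, then $F$ is strongly universal on $\KK$.

{\rm(b)} Let $m=1$ and $H_2=0$, and let $f_1$ be a polynomial. If with
positive probability $H_1(s,\omega)(f_1(s)-B(s,\omega))$ has no zero on
$\KK$, then (\ref{univ}) holds for this $f_1$.
\end{Lemma}
\proof (a) By Mergelyan's theorem we may assume that the $f_j$ are
polynomials. With positive probability none of the functions
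$H_i(s,\omega_j)$ vanishes on $\KK$. For such a point
$(\omega_1,\dots,\omega_m)$ choose $M>\max_j\|f_j(s)-B(s,\omega_j)\|$. As in
the treatment of the Hurwitz zeta-function in \cite{bagdis} and \cite{gon},
consider
\[
\frac{f_j(s)-B(s,\omega_j)+M}{H_1(s,\omega_j)L(s,\chi_1\omega_j)}
\qquad\text{and}\qquad
\frac{-M}{H_2(s,\omega_j)L(s,\chi_2\omega_j)}.
\]
These functions are analytic and zero-free near $\KK$. Since $\KK$ has
connected complement, they have analytic logarithms near $\KK$. By Runge's
theorem there are polynomials $g_{\chi_i,j}$ with coefficients in
$\mathbb Q(i)$ such that
\[
\Big\|\sum_{i=1}^2H_i(s,\omega_j)L(s,\chi_i\omega_j)e^{g_{\chi_i,j}(s)}
+B(s,\omega_j)-f_j(s)\Big\|<\eps\qquad(1\le j\le m).
\]
There are only countably many such polynomials. Hence for one fixed choice of
them these inequalities hold with positive probability.

Choose $\alpha$ with $\sigma_2<1-\alpha<\min(1,\sigma_1+\kappa)$. The
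inequalities define an open set, so Lemma \ref{key}(b) shows that the event
$\max_j\|F(s,\omega_j)-f_j(s)\|<\eps$ has positive $\PP_y$-measure for large
$y$. By absolute continuity it has positive $\PP$-measure. Lemma \ref{limit}
now gives (\ref{univ}).

(b) Use the same argument with $M=0$, omitting the second quotient.
\endproof

The last lemma expands a singular series in characters. Let
$\mathfrak g(\chi)$ be the Gauss sum. For primitive $\chi$ put
\[
\gamma_\chi(l)=\mathfrak g(\overline\chi)\,\hat c_{q_\chi l}(\chi),\qquad
h_{\chi,Q}(u)=u\sum_{v\le Q/(q_\chi u)}\mu(v)\overline\chi(v)\gamma_\chi(uv),
\]
and $h_\chi=h_{\chi,\infty}$. Let $C(q)$ be the sum of $|c(r/q)|^2$ over the
reduced residues $r$ modulo $q$.

\begin{Lemma}\label{expand}
Suppose that $\sum_{q>Q}C(q)\ll Q^{-\delta+\nu}$, where $0<\delta\le1$. Then
$S_Q=\sum_\chi h_{\chi,Q}*\chi$, and
\begin{equation}\label{N}
\sum_\chi\sum_u\frac{|h_{\chi,Q}(u)|}{u^{1/2}}
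\ll Q^\nu\sum_{q\le Q}q^{1/2}\sum_{q_\chi\mid q}|\hat c_q(\chi)|
\ll Q^{1+\nu}.
\end{equation}
For fixed $\chi$ the sequence $h_\chi$ is well defined, it is nonzero if and
only if $\chi$ occurs, and
\begin{equation}\label{h}
\sum_{n\le x}|h_\chi(n)|^2\ll x^{1-\delta+\nu},\qquad
\sum_{n\le x}\big|\big((h_\chi-h_{\chi,Q})*\chi\big)(n)\big|^2
\ll\frac{x^{1+\nu}}{Q^{\delta-\nu}}.
\end{equation}
\end{Lemma}
\proof For $(r,q)=1$ we have
$c(r/q)=\sum_{q_\chi\mid q}\hat c_q(\chi)\overline\chi(r)$. For $q=q_\chi l$,
detecting the condition $(r,l)=1$ with the M\"obius function gives
\[
\sideset{}{^*}\sum_{r\bmod q}\overline\chi(r)e(rn/q)
=\mathfrak g(\overline\chi)\sum_{uv=l,\ u\mid n}
u\,\mu(v)\overline\chi(v)\chi(n/u).
\]
This proves the formula for $S_Q$. The first inequality in (\ref{N}) holds
because $l^{1/2}|\gamma_\chi(l)|=q^{1/2}|\hat c_q(\chi)|$. The second follows
from $\sum_{q_\chi\mid q}|\hat c_q(\chi)|\le C(q)^{1/2}$ and Cauchy's
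inequality.

Now fix $\chi$. Since $|\hat c_q(\chi)|^2\le C(q)/\varphi(q)$, for small
$\nu$ we have
\[
\sum_{l>Q/q_\chi}l^{1+2\nu}|\gamma_\chi(l)|^2\ll Q^{-\delta+4\nu}.
\]
In particular $\sum_ll^\nu|\gamma_\chi(l)|$ converges for small $\nu$. So
$h_\chi$ is well defined, and M\"obius inversion gives
$\gamma_\chi(l)=\sum_v\overline\chi(v)h_\chi(lv)/(lv)$. Thus $h_\chi=0$
exactly when $\chi$ does not occur. By Cauchy's inequality,
\[
\sum_u\frac{|h_\chi(u)-h_{\chi,Q}(u)|^2}u
\ll\sum_{uv>Q/q_\chi}uv^{1+\nu}|\gamma_\chi(uv)|^2\ll Q^{-\delta+4\nu}.
\]
Together with the divisor bound this gives the second estimate in (\ref{h}).
Since $h_{\chi,Q}(u)=0$ for $u>Q$, summation over dyadic ranges gives the
first.
\endproof

\section{Proof of the theorems and corollaries}\label{secproof}

\proof[Proof of Theorem \ref{th1}] The frequencies in $S_{2Q}-S_Q$ are
$(2Q)^{-2}$-spaced modulo one. For $x=(2Q)^{3/\delta}$ the
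Montgomery--Vaughan form of Hilbert's inequality and (\ref{LP}) give
\[
x\sum_{Q<q\le2Q}C(q)\ll\sum_{n\le x}|S_{2Q}(n)-S_Q(n)|^2
\ll x^{1+\nu}Q^{-\delta}.
\]
So Lemma \ref{expand} applies. The case $Q=1$ of (\ref{LP}) gives (\ref{L2}).

We have $\sum_{n\le x}S_Q(n)=c(0)x+O(Q^3)$. Taking for $Q$ a small power of
$x$, we get $\sum_{n\le x}a_n=c(0)x+O(x^{1-\delta'})$ for some
$0<\delta'<1$. Hence $F$ continues to $\sigma>1-\delta'$, where
\[
F(s)=\sum_{n\le X}\frac{a_n}{n^s}+\frac{c(0)X^{1-s}}{s-1}
+O_\sigma\big(|s|X^{1-\delta'-\sigma}\big).
\]
For $T\le|t|\le2T$ take $X=T^{2/\delta'}$. The mean value theorem for
Dirichlet polynomials then shows that $1-\delta'/4<\sigma<1$ is a mean-square
strip.

Choose distinct primitive characters $\chi_1,\chi_2$ so that as many of them
as possible occur. Put $h_i=h_{\chi_i}$ and $b=a-h_1*\chi_1-h_2*\chi_2$, and
let $H_1,H_2,B$ be the corresponding Dirichlet series. For every $Q$,
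\begin{equation}\label{b}
b=\sum_{\psi\ne\chi_1,\chi_2}h_{\psi,Q}*\psi
+\Big(a-S_Q-\sum_{i=1}^2(h_i-h_{\chi_i,Q})*\chi_i\Big).
\end{equation}
Let $\sigma_0<\sigma^*<1$, and put $A=\min(\delta,(\sigma^*-1/2)/2)$ and
$Q=x^A$. By (\ref{LP}), (\ref{N}) and (\ref{h}), the sequences $h_1,h_2,b$
are $(A,A\delta/2)$-negligible with respect to $\{\chi_1,\chi_2\}$. So
(\ref{range}) holds for all $\sigma_1<\sigma^*<\sigma_2$ close enough to
$\sigma^*$.

Suppose that at most one character occurs, so that, say, $h_2=0$. Then the
first sum in (\ref{b}) vanishes. By Cauchy's inequality $H_1$ and $B$
converge absolutely for $\sigma>1-A\delta/2$. This is the last assertion of
the theorem.

Suppose that $\chi_1$ and $\chi_2$ both occur. Then almost surely
$H_1(s,\omega)H_2(s,\omega)$ is not identically zero, and its zeros in
$\sigma>1/2$ are isolated. The Haar measure is invariant under
$\omega(n)\mapsto\omega(n)n^{-it}$, so the probability of a zero at
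$\sigma^*+it$ does not depend on $t$. By Fubini's theorem it is $0$. Hence
the probability of a zero in a closed disc with centre $\sigma^*+it$ tends to
$0$ with the radius, and Lemma \ref{crit}(a) applies to a small disc.

For integers $N\ge1$ and $\sigma\in[1/2+1/N,1]$, let $E_{\sigma,N}$ be the
event that there is a zero on the segment $\sigma+i[-N,N]$. For fixed $N$,
almost every $\omega$ lies in only finitely many of these events. By Fatou's
lemma only finitely many of them have probability above any given positive
number. So, for all but countably many $\sigma^*$, every bounded segment of
the line $\sigma=\sigma^*$ is almost surely free of zeros. Lemma
\ref{crit}(a) then applies to a sufficiently thin rectangle around the
segment.
\endproof

\proof[Proof of Corollary \ref{cor2}] We keep the notation of the last proof,
with $m=1$ and $d_1=1$. Let $s_0$ be a point of the substrip and put
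$f_1(s)=s-s_0$. If two characters occur, then (\ref{univ}) holds on all small
discs with centre $s_0$. Otherwise we may suppose that $h_1\ne0$ and $h_2=0$.
If also $b=0$, then $F(s)=H_1(s)L(s,\chi_1)$. If $b\ne0$, then, as above,
$H_1(s_0,\omega)B(s_0,\omega)\ne0$ almost surely, and Lemma \ref{crit}(b)
gives (\ref{univ}) on all small discs. Take $\eps$ less than the radius. By
Rouch\'e's theorem $F(s+i\tau)$ has a zero in the disc for a set of $\tau$ of
positive lower density, which gives $\gg T$ zeros.
\endproof

\proof[Proof of Theorem \ref{th2}] Let $R(n)$ be the number of
representations of $n$ by $P$, and put $a_n=R(n)n^{1-k/2}$. Then
$F(s)=\zeta_P(s+k/2-1)$ and $a_n\ll n^\nu$. The strip $1/2<\sigma<1$ is a
mean-square strip of $F$ (cf.\ M\"uller \cite{mul}). Indeed, for
$|t|\asymp T$ the two sums in the approximate functional equation have length
$T^{1+\nu}$, and their mean squares are $O(T^\nu)$ and
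$O(T^{1-2\sigma+\nu})$.

Let $\Delta$ be twice the determinant of the Hessian matrix of $P$, and put
\[
G(r/q)=q^{-k}\sum_{x\bmod q}e(-rP(x)/q),\qquad
A_q(n)=\sideset{}{^*}\sum_{r\bmod q}G(r/q)e(rn/q).
\]
We recall some classical facts; see Siegel \cite{sie} and Iwaniec
\cite[Chapters 10 and 11]{iwa}. For $(r,q)=1$ we have $G(r/q)\ll q^{-k/2}$,
and $G(r/q)$ is unchanged when $r$ is multiplied by the square of a unit. For
$p\nmid\Delta$ the number $G(r/p^j)$ equals $p^{-jk/2}$ if $j$ is even, and
is a nonzero constant times the Legendre symbol $(r/p)$ if $j$ is odd. Here
we use that $k$ is odd. By Siegel's theorem,
\begin{equation}\label{siegel}
a_n=c_0\prod_p\sum_{j\ge0}A_{p^j}(n)+R_0(n)n^{1-k/2},
\end{equation}
where $c_0>0$ and the $R_0(n)$ are the coefficients of a cusp form of weight
$k/2$. Thus $\sum_{n\le x}|R_0(n)|^2\ll x^{k/2}$. We have $R_0=0$ if the
genus consists of one class, as it does for the sum of three squares.

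We claim that the product in (\ref{siegel}) equals
\begin{equation}\label{trunc}
\sum_{q\le Q}A_q(n)+O(n^2Q^{-1/2}).
\end{equation}
The function $A_q(n)$ is multiplicative in $q$ and is $O(q^{1-k/2})$, which
settles the case $k\ge5$. Let $k=3$, and write $q=q_1q_2$, where $q_2$ is the
largest divisor of $q$ prime to $n\Delta$. Since $G(r/p^j)$ depends only on
$r$ modulo $p$ (modulo $8$ if $p=2$), we have $A_{q_1}(n)=0$ unless
$q_1\mid8n^2\Delta$. Also $A_{q_2}(n)=\mu^2(q_2)\xi(q_2)/q_2$, where
$\xi=(-4n\Delta/\,\cdot\,)$ is a nonprincipal character. As
$\sum_{q\le Y}\mu^2(q)\xi(q)\ll nY^{1/2}$, the sum over $q_2\le Y$ equals
$\prod_p(1+\xi(p)/p)+O(nY^{-1/2})$. Taking $Y=Q/q_1$ and summing over $q_1$,
we get (\ref{trunc}).

Put $c=c_0G$ and $Q=x^5$. Let $\kappa=1/2$ if $k\ge5$ or $R_0=0$, and let
$\kappa=1/4$ otherwise. By (\ref{siegel}) and (\ref{trunc}),
\[
\sum_{n\le x}|a_n-S_Q(n)|^2\ll x^{1-2\kappa}.
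\]
Since $C(q)\ll q^{1-k}$, Lemma \ref{expand} applies with $\delta=1$. Only
real characters occur. There are $O(q^\nu)$ of them modulo $q$, and
$\hat c_q(\chi)\ll q^{-3/2}$. So the middle expression in (\ref{N}) is
$O(Q^\nu)$. By (\ref{h}) and (\ref{b}), for any distinct $\chi_1,\chi_2$ the
sequences $h_1,h_2,b$ are $(0,\kappa)$-negligible. Hence (\ref{range}) can be
satisfied for every $\KK$ in $1/2<\sigma<1$ of width less than $\kappa$.

It remains to locate the zeros of
$H_\chi(s,\omega)=\sum_nh_\chi(n)\omega(n)n^{-s}$ for a character $\chi$
which occurs. There are infinitely many such characters, for instance the
Legendre symbols modulo the primes $p\nmid\Delta$. Write
$\chi=\chi_p\chi_p'$, where $\chi_p$ has conductor $p^{e_p}$ and $\chi_p'$
has conductor prime to $p$. By the Chinese remainder theorem,
$\gamma_\chi(\prod p^{j_p})=c_0\mathfrak g(\chi)\prod_p\gamma_p(j_p)$, where
\[
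\gamma_p(j)=\frac{\chi_p'(p)^{e_p+j}}{\varphi(p^{e_p+j})}\
\sideset{}{^*}\sum_{r\bmod p^{e_p+j}}G(r/p^{e_p+j})\chi_p(r).
\]
Consequently
\[
H_\chi(s,\omega)=c_0\mathfrak g(\chi)\prod_pE_p\big(\omega(p)p^{1-s}\big),
\quad
E_p(z)=\sum_{j\ge0}\big(\gamma_p(j)-\chi(p)\gamma_p(j+1)\big)z^j.
\]
In our strip $1<|z|<p^{1/2}$. If $p\nmid\Delta q_\chi$, then $\gamma_p(j)$ is
$p^{-jk/2}$ for even $j$ and $0$ for odd $j$, so that
\[
E_p(z)=\frac{1-\chi(p)p^{-k}z}{1-p^{-k}z^2}.
\]
These factors do not vanish, and their product converges absolutely. Each of
the finitely many other $E_p$ is analytic for $|z|<p^{k/2}$, and is not
identically zero because $h_\chi\ne0$. It therefore has finitely many zeros
with $|z|\le p^{1/2}$. Since $|z|=p^{1-\sigma}$, the zeros of
$H_\chi(s,\omega)$ in the strip lie on finitely many vertical lines which do
not depend on $\omega$. Lemma \ref{crit}(a) proves the first assertion.

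For a sum of $k$ squares $\Delta$ is a power of $2$. The classical evaluation
of Gauss sums gives, for $j\ge2$,
\[
G(r/2^j)=2^{k(1-j)/2}\chi_8(r)^j
\Big(\cos\frac{\pi k}4-i\chi_{-4}(r)\sin\frac{\pi k}4\Big),
\]
where $\chi_{-4}(r)=(-4/r)$ and $\chi_8(r)=(8/r)$. As $k$ is odd, neither the
cosine nor the sine is zero. So for both $\chi=\chi_{-4}$ and $\chi=\chi_8$
the number $\gamma_2(j)$ is a nonzero constant times $2^{-jk/2}$ for even
$j$, and is $0$ for odd $j$. Since $\chi(2)=0$, the factor $E_2(z)$ is a
nonzero constant times $(1-2^{-k}z^2)^{-1}$. With these two characters there
are no exceptional lines.
\endproof

\proof[Proof of Theorem \ref{th3}] By (\ref{RH}), for nonprincipal primitive
$\chi$ and $\sigma\ge1/2$ we have $L(s,\chi)\ll(q_\chi(|t|+3))^\nu$; see
\cite[Corollary 5.20]{ik}. Let $\lambda$ be a positive integer, and apply the
contour shift from the proof of Lemma \ref{limit} to $F=L(s,\chi)^\lambda$.
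There is no pole, and we get $(F-F_T)(s+id_j\tau)\ll q_\chi^\nu$ for
$s\in U$, $T\ge1$ and $0\le\tau\le T$. The mean value theorem and (\ref{sub})
give
\[
\frac1T\int_0^T\|L(s+id_j\tau,\chi)\|^{2\lambda}d\tau\ll q_\chi^\nu,
\]
uniformly in $T\ge1$ and $\chi$. Lemma \ref{key}(a) gives the same bound for
$L(s,\chi\omega_j)$ under $\PP$, and under $\PP_y$ when $\chi\notin\XX$.

Let $\mathcal T_Q$ be the event that, for some $j$ and some $\chi$ with
$q_\chi>Q$, the corresponding $L$-function has norm at least
$\eps q_\chi^\eta/2$. Choose $\lambda\ge2/\eta$. For large $Q$, Markov's
inequality shows that in each of the three settings $\mathcal T_Q$ has
probability
\begin{equation}\label{TQ}
\ll\sum_{q>Q}q^{1+\nu-4}\ll1/Q,
\end{equation}
uniformly in $T$ and $y$.

Fix $Q_0$ so that $\PP(\mathcal T_{Q_0})<1$ and
$\|f_{\chi,j}\|\le\eps q_\chi^\eta/2$ for $q_\chi>Q_0$. Let $\XX$ consist of
the primitive characters with $q_\chi\le Q_0$. Almost surely the quotients
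$f_{\chi,j}(s)/L(s,\chi\omega_j)$ have logarithms in $A(\KK)$. We approximate
these by Mergelyan's theorem and use countability, as in the proof of Lemma
\ref{crit}. This gives fixed polynomials $g_{\chi,j}$, equal to $0$ for
$\chi\notin\XX$, such that the event
\[
\|L(s,\chi\omega_j)e^{g_{\chi,j}(s)}-f_{\chi,j}(s)\|<\eps q_\chi^\eta
\quad\text{for all primitive $\chi$ and all $j$}
\]
has probability $\pi_0>0$.

Let $\mathcal E_Q$ be the event that
$\|L(s,\chi\omega_j)-f_{\chi,j}(s)\|<\eps q_\chi^\eta$ for all $j$ and all
$\chi$ with $q_\chi\le Q$. For finite $Q\ge Q_0$, Lemma \ref{key}(b), with no
series $B$, gives $\liminf_y\PP_y(\mathcal E_Q)\ge\pi_0$. Also
$\mathcal E_Q\setminus\mathcal T_Q\subset\mathcal E_\infty$. Taking first $Q$
and then $y$ large, we see from (\ref{TQ}) that
$\PP_y(\mathcal E_\infty)>0$. Hence $\PP(\mathcal E_\infty)>0$. In the same
way, Lemma \ref{limit} and (\ref{TQ}) show that the set of $\tau$ satisfying
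(\ref{all}) has lower density at least $\PP(\mathcal E_\infty)-O(1/Q)$ for
every large $Q$. Letting $Q\to\infty$ completes the proof.
\endproof

\proof[Proof of Corollary \ref{cor1}] We may assume that not all $\beta_j$
vanish, and that $\KK$ is a rectangle symmetric about the real axis. Let
$d_1,\dots,d_m$ be the distinct positive numbers among the $|\beta_j|$. By
(\ref{RH}) we may apply Theorem \ref{th3} with $f_{\chi,j}(s)=L(s,\chi)$,
with $\eta=\eps$, and with $\eps/2$ in place of $\eps$. Since
$L(s-i\tau,\chi)=\overline{L(\overline s+i\tau,\overline\chi)}$, the
resulting $\tau$ satisfy
\[
\|L(s+i\beta_j\tau,\chi)-L(s,\chi)\|<\tfrac12\eps q_\chi^\eps
\]
for all $\chi$ and $j$, whatever the sign of $\beta_j$. The corollary follows
from the triangle inequality.
\endproof

\end{document}
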